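\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\D{\mathbb D}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\cL{\mathcal L}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Rational points on plane curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that an irreducible plane curve of degree $d$ has
  $O(d^2H^{2/d}\log^2H)$ rational points of height at most $H$, with an
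  absolute constant. The exponents of $d$ and $H$ are optimal, and the
  exponent of the logarithm was previously $12$. For $d\ge H^\e$ we
  obtain $O_\e(d^2\log H)$, and we remove the logarithm entirely if the
  curve has good reduction at some prime $p\le d$. The main tool is a
  lower bound for the number of zeros of a $p$-adic Wronskian.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Let $f\in\Z[x_0,x_1,x_2]$ be a primitive irreducible form of degree
$d$, and let $X\subset\PP^2$ be the curve that it defines. The height
of a point of $\PP^2(\Q)$ is the largest absolute value of its coprime
integer coordinates. For $H\ge3$ we write $X(\Q,H)$ for the set of
rational points of $X$ of height at most $H$. Implied constants never
depend on $X$, $d$ or $H$ (see~\S\ref{sec:notation}).

\begin{Thm}\label{thm:main}
  For every $X$ and $H$,
  \begin{equation}
    \#X(\Q,H)=O(d^2H^{2/d}\log^2H).
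  \end{equation}
\end{Thm}

This sharpens a theorem of Binyamini, Cluckers and Novikov \cite{bcn},
in which the last factor is $\log^{12}H$. The analogous statement for
integer points follows at once.

\begin{Cor}\label{cor:affine}
  An irreducible affine plane curve of degree $d$ over $\Q$ contains
  $O(d^2H^{1/d}\log^2H)$ points of $\Z^2\cap[-H,H]^2$.
\end{Cor}
\begin{proof}
  If $d\ge\log H$ then $H^{2/d}\le e^2$, and we apply
  Theorem~\ref{thm:main} to the projective closure. If $d\le\log H$ we
  use the bound $O(d^3H^{1/d}(\log H+d))$ of \cite[Theorem~3]{ccdn}.
\end{proof}

The best estimate of this shape that one could hope for is
\begin{equation}\label{eq:optimal}
  \#X(\Q,H)=O(d^2H^{2/d}).
\end{equation}
We do not prove~\eqref{eq:optimal} in general. We prove it when the
degree is at least a power of the height, under a condition on the
reduction at a single prime. Say that $X$ has \emph{good reduction} at
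$p$ if the reduction of $f$ modulo $p$ defines a nonsingular curve.

\begin{Thm}\label{thm:good}
  Let $\e>0$. If $d\ge H^\e$ and $X$ has good reduction at some prime
  $p\le d$, then
  \begin{equation}
    \#X(\Q,H)=O_\e(d^2).
  \end{equation}
\end{Thm}

With no condition on the reduction, one logarithm suffices at both
ends of the range of degrees.

\begin{Thm}\label{thm:one-log}
  Let $\e>0$. If $d\ge H^\e$ or $d\le\log H/\log\log H$, then
  \begin{equation}
    \#X(\Q,H)=O_\e(d^2H^{2/d}\log H).
  \end{equation}
\end{Thm}

\subsection{A $p$-adic Wronskian lemma}

Let $p$ be a prime and let $v$ be the valuation of $\CC_p$ with
$v(p)=1$. We write $\D:=\{v(z)>0\}$ for the open unit disc and $\cO$
for the ring of power series over $\CC_p$ that converge on $\D$. The
Wronskian of a finite-dimensional space $V\subset\cO$ with basis
$F_1,\ldots,F_r$ is
\begin{equation}
  \Wr(F_1,\ldots,F_r):=\det\big(F_i^{(j-1)}\big)_{i,j=1}^r.
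\end{equation}
It is not identically zero, and its zeros do not depend on the basis.
Zeros are always counted with multiplicity.

\begin{Lem}\label{lem:wronskian}
  Let $U\subset V\subset\cO$ be spaces of dimensions $u$ and $r$.
  Suppose that every nonzero element of $U$ has at least $m$ zeros in
  $\{v(z)\ge1\}$, and let $Z$ be the number of zeros in $\D$ of the
  Wronskian of $V$. Then
  \begin{equation}
    um\le 2Z+5r^2.
  \end{equation}
\end{Lem}

Here is how the lemma is used. The determinant method places the
points of $X(\Q,H)$ in a small $p$-adic disc on an auxiliary curve
$\{Q=0\}$ of degree $k=O(\log H)$. The form $Q$ changes from one disc
to the next. We take $V$ to be the space of all forms of degree $2k$,
which does not depend on the disc, and $U$ to be the space of
multiples of $Q$. Then $u$ and $r$ are both of order $k^2$. Apart from
$O(k^2)$ points in each disc, every rational point thus accounts for
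about $k^2$ zeros of a single Wronskian. That Wronskian has
$O(k^4d^2)$ zeros on the whole curve, which leaves room for
$O(k^2d^2)$ points.

\subsection{Background}

\subsubsection{The determinant method}
Bombieri and Pila \cite{bp} showed that an irreducible affine plane
curve of degree $d$ has $O_{d,\e}(H^{1/d+\e})$ integer points in
$[-H,H]^2$. Heath-Brown \cite{hb} introduced a $p$-adic version of
their method and proved $\#X(\Q,H)=O_{d,\e}(H^{2/d+\e})$. Salberger
\cite{salberger} found a way to use many primes at once, and Walsh
\cite{walsh} built on this to reach $O_d(H^{2/d})$. Rational curves
show that the exponent $2/d$ cannot be lowered.

\subsubsection{Dependence on the degree}
Castryck, Cluckers, Dittmann and Nguyen \cite[Theorem~2]{ccdn} made the
constant in Walsh's theorem polynomial:
\begin{equation}\label{eq:ccdn}
  \#X(\Q,H)=O(d^4H^{2/d}).
\end{equation}
They also showed that $d^4$ cannot be replaced by a power smaller than
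$d^2$. Answering a question of Salberger, Binyamini, Cluckers and
Novikov \cite{bcn} reached the optimal power of $d$ in the form
$O(d^2H^{2/d}\log^\kappa H)$; see \cite{bck} for other global fields.
One may take $\kappa=12$ there, and we know of no smaller value in the
literature.

\begin{Rem}
  When $d$ is comparable to $\log H$, Theorem~\ref{thm:main}
  and~\eqref{eq:ccdn} both give $O(d^4)$. An exponent $\kappa<2$ valid
  for all $d$ would therefore improve~\eqref{eq:ccdn} in that range.
\end{Rem}

\subsubsection{Wronskians, discs and annuli}
The idea of bounding the intersections with auxiliary curves by means
of Wronskians, instead of B\'ezout's theorem, is due to \cite{bcn}. In
that paper the real curve is cut at the zeros of a sequence of
Wronskians, and a criterion of P\'olya is applied to each arc. A zero
then allows for many rational points, whereas in
Lemma~\ref{lem:wronskian} a rational point requires many zeros. The
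proof of the lemma uses the argument of Dwork and Robba \cite{dr} to
control the denominators created by $p$-adic integration.

In place of a real parametrization we use the covering of a $p$-adic
curve by discs and annuli that Stoll \cite{stoll} constructed for the
Chabauty method. We cover each annulus by a geometric sequence of
discs, and stop at the scale where points of height $H$ can no longer
be told apart. Truncated coverings of this kind were used over the
reals by Yomdin \cite{yomdin}, and for point counting by Binyamini,
Novikov and Zak \cite{bnz}. The truncation normally costs a logarithm.
We avoid this loss because a disc at distance $t$ from the ends of an
annulus needs an auxiliary curve of degree only $O(t^{-1}\log H)$.

\subsection{Asymptotic notation}\label{sec:notation}

The constant implied by $O(\cdot)$ is absolute, and in particular
independent of $p$. A subscript lists the parameters on which the
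constant may depend. We put $L:=\log_2H$, so that $L\ge1$.

\section{Discs and annuli}

If $X$ is not geometrically irreducible then all its rational points
are singular, and there are at most $d^2$ of them. We assume from now
on that $X$ is geometrically irreducible. Let $\pi:C\to X$ be the
normalization and let $g\le d^2/2$ be the genus of $C$. We identify the
nonsingular points of $X$ with their preimages in $C$, and we let
$S\subset C(\Q)$ be the set of nonsingular points in $X(\Q,H)$. Thus
\begin{equation}\label{eq:singular}
  \#X(\Q,H)\le\#S+d^2.
\end{equation}

\subsection{Stoll's covering}

A \emph{disc} in $C$ is an open analytic subdomain of $C_{\Q_p}$ with a
given isomorphism to $\D$ over $\Q_p$. An \emph{annulus} is defined in
the same way, with $\{0<v(z)<\ell\}$ in place of $\D$ for some rational
$\ell>0$. Disjointness always refers to $\CC_p$-points. Note that the
$\Q_p$-points of a disc lie in $\{v(z)\ge1\}$.

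\begin{Prop}[Stoll]\label{prop:stoll}
  The set $C(\Q_2)$ is covered by $O(g+1)$ pairwise disjoint discs and
  annuli.
\end{Prop}
\begin{proof}
  For $g\ge2$ this is \cite[Proposition~5.3]{stoll}. The subdomains
  constructed there are disjoint because they are the preimages under
  reduction of disjoint subsets of the special fiber of the minimal
  regular model, namely smooth points and chains of rational curves.

  Suppose that $g\le1$ and $C(\Q_2)\neq\emptyset$. If $g=0$ we take the
  three residue discs of $\PP^1$. If $C$ is a Tate curve with parameter
  $q$ we take the annulus $\{0<v(z)<v(q)\}$ and the disc $1+\D$. For
  any other elliptic curve the special fiber of the N\'eron model has
  at most $20$ points over $\F_2$, and we take their residue discs.
\end{proof}

We will use the following standard facts. If an analytic function has
no zeros on a disc, then its valuation is constant there. If it has no
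zeros on an annulus, then its valuation is an affine function of
$v(z)$.

\subsection{Charts and their depth}

\begin{Def}\label{def:chart}
  Let $t\ge1$ be an integer. A disc $D\subset C$ is a \emph{chart of
    depth $t$} if, after a permutation of the coordinates, $x_0$ has no
  zeros on $D$ and there is a function $\zeta:D(\Q_p)\to\Q_p$ such that
  each of $x_1/x_0$ and $x_2/x_0$ is given on $D(\Q_p)$ by a series
  \begin{equation}\label{eq:depth}
    \sum_n c_n\zeta^n,\qquad v(c_n)\ge t|n|.
  \end{equation}
  We require that either $n$ ranges over $\Z_{\ge0}$ and
  $v(\zeta)\ge0$, or $n$ ranges over $\Z$ and $v(\zeta)=0$.
\end{Def}

Series of the form~\eqref{eq:depth} are closed under multiplication and
take integral values. In particular, if a rational point of $D$ is
written with coprime integer coordinates, then $x_0$ is prime to $p$.

\subsection{Charts at n onsingular points of the reduction}\label{sec:residue}

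The reduction of $f$ modulo $p$ is a nonzero form of degree $d$. It has
at most $dp^2$ zeros in $\F_p^3$, and hence at most $2dp$ zeros in
$\PP^2(\F_p)$. Fix a nonsingular one. After permuting coordinates,
Hensel's lemma shows that the points of $X$ reducing to it form a disc
in $C$, given by
\begin{equation}\label{eq:hensel}
  x_1/x_0=a+z,\quad x_2/x_0=\psi(z),\qquad a\in\Z_p,\ \psi\in\Z_p[[z]].
\end{equation}
Given $t\ge1$, consider the subdiscs $\{v(z-b)>t-1\}$, where $b$ runs
over representatives of $p\Z_p/p^t\Z_p$. They are disjoint, they contain
all the $\Q_p$-points of the disc, and each is a chart of depth $t$
with $\zeta=(z-b)/p^t$. This proves the following.

\begin{Lem}\label{lem:smooth-cover}
  For every $p$ and $t\ge1$, the points of $S$ with nonsingular
  reduction modulo $p$ are covered by at most $2dp^t$ pairwise disjoint
  charts of depth $t$.
\end{Lem}

\section{Norms on spaces of analytic functions}

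For a nonzero $F=\sum a_nz^n\in\cO$ and a real $s>0$ put
\begin{equation}
  v_s(F):=\min_n\big(v(a_n)+ns\big).
\end{equation}
This is a valuation on $\cO$, and a concave piecewise affine function
of $s$. If $s$ is irrational then the minimum is attained at a single
index $\nu_s(F)$, because $v$ takes rational values. This index is the
slope of $v_s(F)$ at $s$. By the theory of Newton polygons it is also
the number of zeros of $F$ in $\{v(z)>s\}$.

Now let $V\subset\cO$ have basis $F_1,\ldots,F_r$, where
$F_i=\sum a_{in}z^n$. For a set $I$ of $r$ nonnegative integers let
$\Delta_I$ be the minor of $(a_{in})$ with columns $I$, and let
$\sigma(I)$ be the sum of the elements of $I$. Define
\begin{equation}
  \phi(s):=\min_I\big(v(\Delta_I)+s\,\sigma(I)\big).
\end{equation}
The minimum is attained, since
$v(\Delta_I)+\frac s2\sigma(I)\ge\sum_iv_{s/2}(F_i)$ for every $I$. The
function $\phi$ is finite and nondecreasing.

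\begin{Lem}\label{lem:indices}
  Let $s$ be irrational and let $I$ attain the minimum in $\phi(s)$.
  Then $I=\{\nu_s(F):F\in V,\ F\neq0\}$.
\end{Lem}
\begin{proof}
  Write $I=\{n_1,\ldots,n_r\}$. Since $\Delta_I\ne0$, the space $V$ has
  a basis
  \begin{equation}
    G_i=z^{n_i}+\sum_{n\notin I}b_{in}z^n,\qquad
    b_{in}=\pm\Delta_{(I\setminus\{n_i\})\cup\{n\}}/\Delta_I.
  \end{equation}
  The choice of $I$ gives $v(b_{in})+ns\ge n_is$, and the inequality is
  strict because $s$ is irrational. Hence $\nu_s(G_i)=n_i$. If
  $F=\sum c_iG_i$ is nonzero, then its coefficient at $z^{n_i}$ is
  $c_i$, and for $n\notin I$ we have
  \begin{equation}
    v\Big(\sum_ic_ib_{in}\Big)+ns>\min_i\big(v(c_i)+n_is\big).
  \end{equation}
  Thus $\nu_s(F)\in I$.
\end{proof}

\section{Proof of the Wronskian lemma}

Let $W:=\Wr(F_1,\ldots,F_r)$. We show first that $\phi$ increases
quickly on $[\frac12,1]$, and then that $v_s(W)$ follows $\phi$ closely
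enough to increase quickly as well.

\subsection{The growth of $\phi$}

Let $s\in(\frac12,1)$ be irrational and let $I$ attain the minimum in
$\phi(s)$. By Lemma~\ref{lem:indices} applied to $U$, the function
$\nu_s$ takes $u$ distinct values on the nonzero elements of $U$. Each
value is at least $m$ by hypothesis, and each belongs to $I$ by
Lemma~\ref{lem:indices} applied to $V$. Therefore $\sigma(I)\ge um$,
and
\begin{equation}
  \phi(\tfrac12)\le v(\Delta_I)+\tfrac12\sigma(I)
  =\phi(s)-(s-\tfrac12)\sigma(I)\le\phi(1)-(s-\tfrac12)um.
\end{equation}
Letting $s$ tend to $1$ we obtain
\begin{equation}\label{eq:phi-growth}
  \phi(1)-\phi(\tfrac12)\ge\tfrac12um.
\end{equation}

\subsection{The Wronskian on the inner disc}

By multilinearity $W=\sum_I\Delta_I\Wr(z^n:n\in I)$. The Wronskian on
the right is an integer multiple of $z^{\sigma(I)-\binom r2}$, so
\begin{equation}\label{eq:inner}
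  v_1(W)\ge\phi(1)-\tbinom r2.
\end{equation}

\subsection{The Wronskian on the outer disc}

The opposite inequality needs more care, because the integers that
appear in the expansion above may be divisible by high powers of $p$.
We follow the method of \cite{dr}.

Let $E$ be the fraction field of $\cO$ with the valuation $v_{1/4}$, and
let $E^\circ$ be its valuation ring. Introduce a new variable $w$, and
consider the multiplicative group $\cU:=1+wE^\circ[[w]]$. We write
$\Wr_w$ for Wronskians with respect to $w$, and $\int$ for the
antiderivative in $w$ with zero constant term.

\begin{Lem}\label{lem:frobenius}
  Let $G_1,\ldots,G_r\in E[[w]]$, and suppose that
  $\Wr_w(G_1,\ldots,G_j)\in E^\times\cU$ for $j=1,\ldots,r$. Then there
  are $h_1,\ldots,h_r\in\cU$ such that the series
  \begin{equation}\label{eq:Y}
    Y_j:=h_1\int h_2\int\cdots\int h_j,\qquad j=1,\ldots,r,
  \end{equation}
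  form a basis of the $E$-span of $G_1,\ldots,G_r$.
\end{Lem}
\begin{proof}
  Put $h_1:=G_1/G_1(0)\in\cU$ and $G_i^*:=\partial_w(G_i/h_1)$ for
  $i\ge2$. We have
  \begin{equation}
    \Wr_w(G_1,\ldots,G_j)=G_1(0)\,h_1^j\,\Wr_w(G_2^*,\ldots,G_j^*),
  \end{equation}
  so $G_2^*,\ldots,G_r^*$ satisfy the hypothesis. The span of the $G_i$
  is the span of $h_1$ and the series $h_1\int G_i^*$, and the claim
  follows by induction on $r$.
\end{proof}

\begin{Lem}\label{lem:outer}
  We have $v_{1/4}(W)\le\phi(\frac12)+2r^2$.
\end{Lem}
\begin{proof}
  Choose $c\in\CC_p$ with $v(c)=\frac14$, and for $F\in\cO$ let
  \begin{equation}
    \tilde F:=F(z+cw)=\sum_nc^n\frac{F^{(n)}}{n!}w^n\in E[[w]].
  \end{equation}
  Since binomial coefficients are integers,
  $v_{1/4}(c^nF^{(n)}/n!)\ge v_{1/4}(F)$. Hence $\tilde F\in F\cU$. The
  map $F\mapsto\tilde F$ is a ring homomorphism which carries $cF'$ to
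  $\partial_w\tilde F$. It therefore carries the nonzero function
  $c^{\binom j2}\Wr(F_1,\ldots,F_j)$ to
  $\Wr_w(\tilde F_1,\ldots,\tilde F_j)$, and Lemma~\ref{lem:frobenius}
  applies to $\tilde F_1,\ldots,\tilde F_r$.

  Let $T$ be the matrix over $E$ expressing the $\tilde F_i$ in the
  basis~\eqref{eq:Y}. The series $Y_j$ begins with $w^{j-1}/(j-1)!$, so
  $\Wr_w(Y_1,\ldots,Y_r)$ equals $1$ at $w=0$. Comparing Wronskians at
  $w=0$ gives
  \begin{equation}\label{eq:detT}
    \det T=c^{\binom r2}W.
  \end{equation}

  Each integration in~\eqref{eq:Y} raises the exponent of a monomial by
  one and divides by the new exponent. The coefficient of $w^n$ in
  $Y_j$ is therefore a finite sum of terms
  \begin{equation}
    \frac{b}{\lambda_1\cdots\lambda_{j-1}},\qquad
    b\in E^\circ,\quad 1\le\lambda_1<\cdots<\lambda_{j-1}\le n.
  \end{equation}
  Since the $\lambda_i$ are distinct,
  \begin{equation}
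    \sum_iv(\lambda_i)=\sum_{a\ge1}\#\{i:p^a\mid\lambda_i\}
    \le 2r+\sum_{a\ge3}\frac n{2^a}=2r+\frac n4.
  \end{equation}
  It follows that the minor with columns $I$ of the coefficient matrix
  of $Y_1,\ldots,Y_r$ has valuation at least $-2r^2-\frac14\sigma(I)$.

  The corresponding minor for $\tilde F_1,\ldots,\tilde F_r$ is
  $c^{\sigma(I)}D_I$, where
  $D_I:=\det(F_i^{(n)}/n!)_{i\le r,\,n\in I}$ belongs to $\cO$. As
  $D_I(0)=\Delta_I$, we have $v_{1/4}(D_I)\le v(\Delta_I)$. The two
  minors differ by the factor~\eqref{eq:detT}, and so
  \begin{equation}
    v(\Delta_I)+\tfrac14\sigma(I)\ge v_{1/4}(W)-2r^2-\tfrac14\sigma(I).
  \end{equation}
  Rearranging and taking the minimum over $I$ proves the lemma.
\end{proof}

\subsection{Conclusion}

Every slope of $s\mapsto v_s(W)$ is at most $Z$. By~\eqref{eq:inner},
Lemma~\ref{lem:outer} and~\eqref{eq:phi-growth},
\begin{equation}
  \tfrac34Z\ge v_1(W)-v_{1/4}(W)\ge\phi(1)-\phi(\tfrac12)-\tfrac52r^2
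  \ge\tfrac12um-\tfrac52r^2.
\end{equation}
Thus $um\le\frac32Z+5r^2$, which proves Lemma~\ref{lem:wronskian}.

\section{Covering the curve by charts}

In this section $p=2$, and nothing is assumed about the reduction of
$X$.

\begin{Prop}\label{prop:cover}
  Let $d\ge2$. There is a family of pairwise disjoint charts which
  covers all but $O(d^2)$ points of $S$ and consists of $O(d^2)$ charts
  of depth $t$ for each integer $1\le t\le2L+1$.
\end{Prop}

Let $B\subset C(\CC_2)$ be the set of zeros of $x_0x_1x_2$. It has at
most $3d$ elements, and we discard the points of $S$ that lie in $B$.
Fix one of the discs or annuli $A$ of Proposition~\ref{prop:stoll}, and
regard it as a subset of $\D$. Let $B_A:=B\cap A$ if $A$ is a disc. If
$A=\{0<v(z)<\ell\}$, let $B_A$ consist of $B\cap A$, the point $0$, and
one point of valuation $\ell$. Since the sets $A$ are disjoint,
\begin{equation}
  \sum_A(\#B_A+1)=O(d+g+1)=O(d^2).
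\end{equation}
It is therefore enough to construct the charts inside $A$, with
$O(\#B_A+1)$ in place of $O(d^2)$.

\subsection{Subdivision into discs}

A \emph{node of level $h\in\Z_{\ge0}$} is a disc $\{v(z-a)>h\}$ with
$a\in2\Z_2$. The nodes form a binary tree with root $\D$. The two
children of a node are disjoint and contain all its $\Q_2$-points. Call
a node \emph{marked} if it meets $B_A$, and \emph{free} if it is
maximal among the unmarked nodes. The free nodes are pairwise disjoint
and cover $2\Z_2\setminus B_A$.

We keep only the free nodes that meet $A$. These are contained in $A$:
if $A$ is an annulus then a free node does not contain $0$, so $v(z)$
is constant on it.

Every node that we keep is a chart of depth $1$. Indeed, the ratios
$x_i/x_j$ have no zeros or poles on it and so have constant valuation.
After permuting coordinates, $x_1/x_0$ and $x_2/x_0$ are then integral
on the node. Writing the node as $\{v(z-a)>h\}$ and putting
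$\zeta=(z-a)/2^{h+1}$, we obtain power series of the
form~\eqref{eq:depth} with $t=1$. This settles the case
$B_A=\emptyset$. In general there may be too many free nodes, and we
will show that most of them have larger depth.

\subsection{Chains}

The intersections of marked nodes with $B_A$ are nonempty sets, any two
of which are nested or disjoint. So there are at most $2\#B_A$ of them.
The nodes with a given intersection form a path in the tree, which we
call a \emph{chain}. A chain can be written with a common center
$a\in2\Z_2$ as
\begin{equation}
  \{v(z-a)>h\},\qquad i\le h\le j,
\end{equation}
where $j=\infty$ is allowed. In the infinite case the center exists by
compactness, and it is the only point of $B_A$ in these nodes. In both
cases the set
\begin{equation}
  R:=\{i<v(z-a)<j\}
\end{equation}
does not meet $B_A$. Every free node is a child of a node in some
chain. With at most three exceptions, the free nodes belonging in this
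way to our chain are
\begin{equation}
  E_h:=\{v(z-a-2^h)>h\}\subset R,\qquad i<h<j.
\end{equation}
We assign depth $1$ to the exceptions.

Suppose that some $E_h$ has been kept, so that $R$ meets $A$. We claim
that $R\subset A$. This is clear if $A$ is a disc. If $A$ is an annulus
then $0\notin R$, so $v(a)\le i$ or $v(a)\ge j$. In the first case
$v(z)$ is constant on $R$. In the second case $R=\{i<v(z)<j\}$. This
set meets $A$ and omits a point of valuation $\ell$, so $j\le\ell$.
The claim follows in both cases.

\subsection{Depth along a chain}

The valuations of the ratios of $x_0,x_1,x_2$ on $R$ are affine
functions of $v(z-a)$. After removing at most two points, the interval
$(i,j)$ therefore splits into at most three open intervals, over each
of which one fixed coordinate has the smallest valuation. Let
$(\alpha,\beta)$ be one of these intervals, and permute the coordinates
so that this coordinate is $x_0$. Each $y\in\{x_1/x_0,x_2/x_0\}$ is
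integral on $\{\alpha<v(z-a)<\beta\}$, and hence has a Laurent
expansion
\begin{equation}\label{eq:laurent}
  y=\sum_{n\in\Z}b_n(z-a)^n,\qquad
  v(b_n)+ns\ge0\quad\text{for all }s\in(\alpha,\beta).
\end{equation}
For an integer $h\in(\alpha,\beta)$ put
\begin{equation}
  t(h):=\lfloor\min(h-\alpha,\beta-h)\rfloor.
\end{equation}
Each value is taken at most twice. We assign depth $1$ to the $O(1)$
discs $E_h$ for which $t(h)=0$ or $h$ is one of the removed points.

Now let $t=t(h)\ge1$. The function $\zeta:=(z-a)/2^h$ has valuation $0$
on $E_h$, and $y=\sum c_n\zeta^n$ with $c_n=2^{hn}b_n$. Letting $s$
tend to $h-t$ in~\eqref{eq:laurent} for $n\ge0$, and to $h+t$ for
$n<0$, we get $v(c_n)\ge t|n|$. Thus $E_h$ is a chart of depth $t$, and
we assign it this depth.

It remains to dispose of the discs with $t(h)>2L+1$. On each of them
$v(y-b_0)\ge t(h)>2L+1$, and $b_0$ does not depend on $h$. A point of
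$S$ in such a disc has coprime integer coordinates with $x_0$ odd. For
two such points $x,x'$, possibly with different values of $h$, it
follows that
\begin{equation}
  v(x_1x_0'-x_1'x_0)>2L+1,\qquad v(x_2x_0'-x_2'x_0)>2L+1.
\end{equation}
These two integers have absolute value at most $2H^2=2^{2L+1}$, so they
vanish and $x=x'$. Discarding all the discs with $t(h)>2L+1$ therefore
loses at most one point of $S$ for each interval $(\alpha,\beta)$.

Each chain has now contributed $O(1)$ charts of every depth
$t\le2L+1$, and $O(1)$ discarded points. This proves
Proposition~\ref{prop:cover}.

\section{Point counting}

\subsection{Counting in disjoint charts}

We begin with the determinant estimate of \cite{bp,hb}, in a form that
allows Laurent series.

\begin{Lem}\label{lem:interpolation}
  Let $D$ be a chart of depth $t$, and let $k>24\log H/(t\log p)$ be an
  integer. Then some nonzero form of degree $k$ vanishes on $S\cap D$.
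\end{Lem}
\begin{proof}
  Let $r=\binom{k+2}2$. Take $r$ points of $S\cap D$ with coprime
  integer coordinates, and let $\Delta$ be the determinant of the values
  at these points of the monomials of degree $k$. It suffices to show
  that $\Delta=0$. Since $r\le4^k\le H^{2k}$, we have
  $|\Delta|\le r!\,H^{kr}\le H^{3kr}$.

  Dividing the row of each point by the $p$-adic unit $x_0^k$ does not
  change $v(\Delta)$. Each column is then given by a series of the
  form~\eqref{eq:depth}. Expand the determinant by multilinearity in
  the columns. Only terms with $r$ distinct exponents survive, and the
  absolute values of $r$ distinct integers add up to at least
  $\lfloor r^2/4\rfloor$. Hence
  \begin{equation}
    v(\Delta)\ge t\,r(r-1)/4\ge t\,rk^2/8.
  \end{equation}
  If $\Delta\neq0$, this gives $t\,k\log p\le24\log H$, contrary to the
  hypothesis.
\end{proof}

\begin{Prop}\label{prop:count}
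  Let $D_1,\ldots,D_n$ be pairwise disjoint charts of depth $t$, and let
  $k$ be an integer with
  \begin{equation}
    \frac{24\log H}{t\log p}<k<\frac d2.
  \end{equation}
  Then $D_1\cup\cdots\cup D_n$ contains at most $120k^2(d^2+n)$ points
  of $S$.
\end{Prop}
\begin{proof}
  Let $V$ be the space of forms of degree $2k$ over $\CC_p$, of
  dimension $r=(k+1)(2k+1)\le6k^2$. Since $2k<d$, it embeds in the space
  of sections of the line bundle $\cL:=\pi^*\cO_{\PP^2}(2k)$ of degree
  $2kd$. The Wronskians of a fixed basis of $V$, computed in local
  coordinates and local trivializations, define a nonzero section $W$ of
  \begin{equation}
    \cL^{\otimes r}\otimes\Omega_C^{\otimes r(r-1)/2}.
  \end{equation}
  The number of zeros of $W$ on $C$ is
  \begin{equation}
    2kdr+r(r-1)(g-1)\le r^2d^2.
  \end{equation}

  Let $m_j:=\#(S\cap D_j)$, and let $Z_j$ be the number of zeros of $W$
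  in $D_j$. By Lemma~\ref{lem:interpolation} there is a nonzero form
  $Q_j$ of degree $k$ vanishing on $S\cap D_j$. The multiples of $Q_j$
  form a subspace $U_j\subset V$ of dimension $\binom{k+2}2\ge r/4$.

  Identify $D_j$ with $\D$, and trivialize $\cL$ on it by the $2k$-th
  power of a coordinate that has no zeros there. Then $V$ becomes a
  subspace of $\cO$, and every element of $U_j$ vanishes at $m_j$ points
  of $\{v(z)\ge1\}$. Lemma~\ref{lem:wronskian} gives
  $rm_j/4\le2Z_j+5r^2$. The discs are disjoint, so
  $\sum Z_j\le r^2d^2$ and
  \begin{equation}
    \sum_jm_j\le r(8d^2+20n)\le120k^2(d^2+n).\qedhere
  \end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $d\le100L$ then the theorem follows from~\eqref{eq:ccdn}. Suppose
that $d>100L$, and take $p=2$ and the charts of
Proposition~\ref{prop:cover}. For $1\le t\le2L+1$ put
$k_t:=\lceil25L/t\rceil$. Since $t\le3L$, we have
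\begin{equation}
  24L/t<k_t\le28L/t<d/2.
\end{equation}
By Proposition~\ref{prop:count}, the charts of depth $t$ together
contain $O(d^2L^2/t^2)$ points of $S$. Summing over $t$ and
using~\eqref{eq:singular}, we conclude that
\begin{equation}
  \#X(\Q,H)=O(d^2)+\sum_{t\ge1}O(d^2L^2/t^2)=O(d^2L^2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:good}}

Let $S_p\subset S$ be the set of points whose reduction modulo $p$ is
nonsingular.

\begin{Prop}\label{prop:smooth}
  If $d>100L$ then, for every prime $p$,
  \begin{equation}
    \#S_p=O\Big(d(d+p)\Big(1+\frac{\log H}{\log d}\Big)^2\Big).
  \end{equation}
\end{Prop}
\begin{proof}
  Let $t$ be the least positive integer with $p^t\ge\sqrt d$, so that
  $p^t\le\max(p,d)$. By Lemma~\ref{lem:smooth-cover} the set $S_p$ is
  covered by at most $2d(d+p)$ disjoint charts of depth $t$. The integer
  $k:=\lfloor48\log H/\log d\rfloor+1$ exceeds $24\log H/(t\log p)$, and
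  $k\le9L<d/2$. Now apply Proposition~\ref{prop:count}.
\end{proof}

Suppose that $d\ge H^\e$. If $d\le100L$ then $H=O_\e(1)$ and there is
nothing to prove. Otherwise Proposition~\ref{prop:smooth} gives
\begin{equation}\label{eq:Sp}
  \#S_p=O_\e(d(d+p)).
\end{equation}
At a prime $p\le d$ of good reduction we have $S_p=S$, and
Theorem~\ref{thm:good} follows.

\subsection{Proof of Theorem~\ref{thm:one-log}}

We may assume that $\#S>4d^2$. The next lemma supplies a prime at which
many points have nonsingular reduction. The reduction to forms with
small coefficients is a familiar step, see \cite{hb,walsh}.

\begin{Lem}\label{lem:prime}
  There is an absolute constant $C_0$ with the following property. If
  $\#S>4d^2$ and $P\ge C_0d\log H$, then $\#S_p\ge\frac12\#S$ for some
  prime $p\in(P,2P]$.
\end{Lem}
\begin{proof}
  By B\'ezout's theorem, the forms of degree $4d$ that vanish on $S$ are
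  exactly the multiples of $f$. The space of all forms of degree $4d$
  has dimension $N=\binom{4d+2}2$, and the multiples of $f$ have
  codimension $\frac12(7d^2+3d)\le N/2$. So they are cut out by at most
  $N/2$ linear equations with integer coefficients bounded by $H^{4d}$.
  Siegel's lemma gives a nonzero integer form $G$, divisible by $f$,
  with coefficients bounded by $NH^{4d}$.

  By Gauss's lemma $G/f$ has integer coefficients, so the Mahler measure
  of $f$ is at most that of $G$. The coefficients of $f$ are at most
  $8^d$ times its Mahler measure, and are therefore bounded by
  $H^{O(d)}$.

  At each $x\in S$, written with coprime integer coordinates, some
  partial derivative of $f$ is a nonzero integer of size $H^{O(d)}$. It
  is divisible by every $p$ with $x\notin S_p$. Hence
  \begin{equation}
    \sum_p\#(S\setminus S_p)\log p=O(\#S\cdot d\log H).
  \end{equation}
  By Chebyshev's estimate, the sum of $\log p$ over $P<p\le2P$ is at
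  least a positive constant times $P$. The lemma follows.
\end{proof}

If $d\ge H^\e$, we may again assume that $d>100L$. We take
$P=C_0d\log H$ and apply~\eqref{eq:Sp} to the prime given by
Lemma~\ref{lem:prime}. This yields $\#S=O_\e(d^2\log H)$.

Finally let $d\le\log H/\log\log H$. Here Heath-Brown's argument
\cite{hb} suffices, once the dependence on $d$ is recorded. We may
assume that $H\ge16$, so that $d\le\log H$ and
$H^{2/d}\ge\log^2H\ge d\log H$. Let $p$ be given by
Lemma~\ref{lem:prime} with $P=\max(C_0,e^3)H^{2/d}$. Put
$M:=d+\lceil\log H\rceil$, and choose monomials of degree $M$ that form
a basis modulo $f$. Their number is $r=dM-d(d-3)/2$, so that
$r-1\ge d(M-d/2)$.

Consider $r$ points of $S_p$ with the same reduction, and let $\Delta$
be the determinant of the values of these monomials at them. Expanding
in the parameter $z\in p\Z_p$ of~\eqref{eq:hensel} gives
$v(\Delta)\ge r(r-1)/2$, while $|\Delta|\le(rH^M)^r$. If $\Delta\ne0$,
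then
\begin{equation}
  \log p\le\frac{2\log r+2M\log H}{r-1}
  \le2+\frac{2\log H}d+\frac{\log H}{M-d/2}\le3+\frac{2\log H}d,
\end{equation}
which contradicts $p>P$. So all such determinants vanish, and the
points of $S_p$ with a given reduction lie on a curve of degree $M$
that does not contain $X$. There are at most $dM$ of them by B\'ezout's
theorem. There are at most $2dp$ possible reductions, and therefore
\begin{equation}
  \#S\le2\,\#S_p\le4d^2Mp=O(d^2H^{2/d}\log H).
\end{equation}
Together with~\eqref{eq:singular} this completes the proof of
Theorem~\ref{thm:one-log}.

\begin{thebibliography}{99}

\bibitem{bck}
G.~Binyamini, R.~Cluckers and F.~Kato,
\emph{Sharp bounds for the number of rational points on algebraic curves
and dimension growth, over global fields},
Proc. Lond. Math. Soc. (3) \textbf{130} (2025).

\bibitem{bcn}
G.~Binyamini, R.~Cluckers and D.~Novikov,
\emph{Bounds for rational points on algebraic curves, optimal in the
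degree, and dimension growth},
Int. Math. Res. Not. IMRN (2024).

\bibitem{bnz}
G.~Binyamini, D.~Novikov and B.~Zak,
\emph{Wilkie's conjecture for Pfaffian structures},
Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem{bp}
E.~Bombieri and J.~Pila,
\emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{ccdn}
W.~Castryck, R.~Cluckers, P.~Dittmann and K.~H.~Nguyen,
\emph{The dimension growth conjecture, polynomial in the degree and
without logarithmic factors},
Algebra Number Theory \textbf{14} (2020), 2261--2294.

\bibitem{dr}
B.~Dwork and P.~Robba,
\emph{Effective $p$-adic bounds for solutions of homogeneous linear
differential equations},
Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

\bibitem{hb}
D.~R.~Heath-Brown,
\emph{The density of rational points on curves and surfaces},
Ann. of Math. (2) \textbf{155} (2002), 553--595.

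\bibitem{salberger}
P.~Salberger,
\emph{Counting rational points on projective varieties},
Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem{stoll}
M.~Stoll,
\emph{Uniform bounds for the number of rational points on hyperelliptic
curves of small Mordell--Weil rank},
J. Eur. Math. Soc. \textbf{21} (2019), 923--956.

\bibitem{walsh}
M.~N.~Walsh,
\emph{Bounded rational points on curves},
Int. Math. Res. Not. IMRN (2015), no.~14, 5644--5658.

\bibitem{yomdin}
Y.~Yomdin,
\emph{Analytic reparametrization of semi-algebraic sets},
J. Complexity \textbf{24} (2008), 54--76.

\end{thebibliography}

\end{document}
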